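\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,bm}
\usepackage[margin=28truemm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}_\varepsilon}
\newcommand{\nG}{\nabla_\Gamma}

\begin{document}

\title[Sharp thresholds for a thin-film limit]{Sharp energy thresholds for the thin-film limit of the Cahn--Hilliard equation in a curved thin domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
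We study the Cahn--Hilliard equation in a shell of thickness of order $\eps$ around a closed surface. For regular potentials, Miura proved that the weighted average of the solution converges in the energy space to a solution of a surface Cahn--Hilliard equation if the scaled initial energy is $O(\eps^{-2\alpha})$ with $\alpha\leq6/25$. We show that the exact range for this theorem is $\alpha\leq2/3$. After an initial layer, the limit equation remains valid for all $\alpha<2$, and it can fail for every $\alpha>2$. We also obtain the optimal error bound $\eps^{\min\{1,2-\alpha\}}$ with no growth condition on the potential. For the logarithmic and double obstacle potentials the error is of order $\eps$, however large the initial energy is.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem settings and main results}
Let $\Gamma\subset\R^3$ be a closed connected $C^5$ surface with unit outward normal $\bm{\nu}$. Fix $g_0,g_1\in C^3(\Gamma)$ with $g:=g_1-g_0>0$, and for small $\eps>0$ put
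\[
\Omega_\eps:=\{y+r\bm{\nu}(y)\mid y\in\Gamma,\ \eps g_0(y)<r<\eps g_1(y)\}.
\]
Our aim is to compare the Cahn--Hilliard equation
\begin{equation}\label{E:CH}
\left\{\begin{aligned}
&\partial_tu^\eps=\Delta w^\eps,\quad w^\eps=-\Delta u^\eps+F'(u^\eps)\quad\text{in }\Omega_\eps\times(0,\infty),\\
&\partial_{\nu_\eps}u^\eps=\partial_{\nu_\eps}w^\eps=0\quad\text{on }\partial\Omega_\eps\times(0,\infty),\qquad u^\eps|_{t=0}=u_0^\eps,
\end{aligned}\right.
\end{equation}
where $\partial_{\nu_\eps}$ is the outer normal derivative, with the surface problem
\begin{equation}\label{E:Lim}
\partial_tv=A_g\mu,\quad \mu=-A_gv+F'(v)\quad\text{on }\Gamma\times(0,\infty),\qquad v|_{t=0}=v_0,
\end{equation}
where $A_gv:=g^{-1}\mathrm{div}_\Gamma(g\nG v)$.

All norms on $\Omega_\eps$ are taken with respect to the scaled measure $\eps^{-1}dx$. We write
\[
(\varphi,\psi):=\frac1\eps\int_{\Omega_\eps}\varphi\psi\,dx,\qquad(\eta,\zeta)_g:=\int_\Gamma g\eta\zeta\,d\mathcal{H}^2,
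\]
and denote the scaled Lebesgue and Sobolev spaces by $L_\eps^p$ and $H_\eps^k$. The norm of $L^p_\eps$ is $\|\cdot\|_p$, and $\|\cdot\|:=\|\cdot\|_2$. The spaces $H_\eps^{-1}$ and $H^{-1}(\Gamma)$ are the duals of $H_\eps^1$ and $H^1(\Gamma)$, with pairings extending $(\cdot,\cdot)$ and $(\cdot,\cdot)_g$. The scaled energy and the weighted average are
\[
E_\eps(\varphi):=\frac12\|\nabla\varphi\|^2+(F(\varphi),1),\qquad
\M\varphi(y):=\frac1{\eps g(y)}\int_{\eps g_0(y)}^{\eps g_1(y)}\varphi(y+r\bm{\nu}(y))J(y,r)\,dr.
\]
Here $J=(1-r\kappa_1)(1-r\kappa_2)$, and $\kappa_1,\kappa_2$ are the principal curvatures. A bar denotes the extension of a function on $\Gamma$ that is constant along the normals.

We work with two classes of potentials. The first is that of Miura \cite{Miu}.

\begin{assumption}\label{A:Reg}
$F\in C^3(\R)$ is bounded below, $F''\geq-\lambda$ for some $\lambda\geq0$, and $|F'''(z)|\leq c(1+|z|)$.
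\end{assumption}

\begin{assumption}\label{A:Gen}
$F\colon\R\to(-\infty,\infty]$ is lower semicontinuous and bounded below, and $F(z)+\lambda z^2/2$ is convex for some $\lambda\geq0$. The interval $D:=\{F<\infty\}$ has a nonempty interior $I$, and $F\in C^2(I)$.
\end{assumption}

The second class contains the first, as well as the logarithmic and the double obstacle potentials. We call an initial datum \emph{admissible} if it lies in $H^1$, has finite energy, and has its mean value in $I$. On $\Gamma$, means are taken with the weight $g$. Admissible data generate unique global weak solutions $(u^\eps,w^\eps)$ and $(v,\mu)$, see Section \ref{SS:Weak}. If Assumption \ref{A:Reg} holds, all $H^1$ data are admissible.

Consider the following conditions, where $\alpha\geq0$:
\begin{itemize}
\item[(a)$_\alpha$] $\|u_0^\eps\|^2+|E_\eps(u_0^\eps)|\leq c\eps^{-2\alpha}$ and $\|\M u_0^\eps\|_{H^1(\Gamma)}\leq c$ for all small $\eps$;
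\item[(b)] $\M u_0^\eps\to v_0$ weakly in $L^2(\Gamma)$ as $\eps\to0$.
\end{itemize}
The convergence in question is
\begin{equation}\label{E:Conv}
\begin{aligned}
\M u^\eps&\to v&&\text{weakly-$\ast$ in }L^\infty(\tau,T;H^1(\Gamma)),\\
\M w^\eps&\to\mu&&\text{weakly in }L^2(\tau,T;H^1(\Gamma)).
\end{aligned}
\end{equation}
Under Assumption \ref{A:Reg}, the conditions (a)$_\alpha$ and (b) with $\alpha\leq6/25$ are equivalent to the hypotheses of \cite[Theorem 1.3]{Miu}, whose conclusion is \eqref{E:Conv} with $\tau=0$. The optimality of $6/25$ is left open in \cite[Remark 5.14]{Miu}. Our first result gives the exact range.

\begin{theorem}\label{T:Sharp}
\leavevmode
\begin{enumerate}
\item Let Assumption \ref{A:Reg}, \textup{(a)}$_\alpha$ with $\alpha\leq2/3$, and \textup{(b)} hold. Then \eqref{E:Conv} holds with $\tau=0$ for all $T>0$.
\item Let $F(z)=(z^2-1)^2/4$ and $\alpha>2/3$. For every choice of $\Gamma$, $g_0$, $g_1$, there are data satisfying \textup{(a)}$_\alpha$ and $\M u_0^\eps=0$ such that, for all $T>0$,
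\[
\|\M u^\eps\|_{L^\infty(0,T;H^1(\Gamma))}+\|\M w^\eps\|_{L^2(0,T;H^1(\Gamma))}\to\infty\quad\text{as }\eps\to0.
\]
In particular, \eqref{E:Conv} with $\tau=0$ fails.
\end{enumerate}
\end{theorem}

The blow-up in (2) takes place in a time layer of width $\eps^4$. To see what happens afterwards, we prove a difference estimate in which the energy of $u_0^\eps$ does not appear. Set
\begin{multline*}
\mathrm{Err}_\eps(T):=\|u^\eps-\bar v\|_{C([0,T];H_\eps^{-1})}+\|u^\eps-\bar v\|_{L^2(0,T;H_\eps^1)}
+\|\M u^\eps-v\|_{L^2(0,T;H^1(\Gamma))}.
\end{multline*}

\begin{theorem}\label{T:Diff}
Let Assumption \ref{A:Gen} hold and $v_0$ be admissible. There are $c,c_0>0$, depending only on $\Gamma,g_0,g_1,F,v_0$, such that every admissible $u_0^\eps$ with $\eps+|(u_0^\eps-\bar v_0,1)|\leq c_0$ satisfies
\[
\mathrm{Err}_\eps(T)\leq ce^{cT}\bigl(\|u_0^\eps-\bar v_0\|_{H_\eps^{-1}}+\eps\bigr)\quad\text{for all }T>0.
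\]
\end{theorem}

\begin{theorem}\label{T:Lim}
Let Assumption \ref{A:Gen} hold, and let $u_0^\eps$ and $v_0$ be admissible and satisfy \textup{(b)}. Then \eqref{E:Conv} holds for all $0<\tau<T$ in each of the following cases:
\begin{enumerate}
\item $D\neq\R$ (with no condition on the size of $E_\eps(u_0^\eps)$);
\item \textup{(a)}$_\alpha$ holds with $\alpha<2$;
\item $F(z)=(z^2-1)^2/4$ and \textup{(a)}$_\alpha$ holds with $\alpha<3$.
\end{enumerate}
If in addition $E_\eps(u_0^\eps)$ is bounded, we may take $\tau=0$. Moreover, for small $\eps$,
\begin{equation}\label{E:Rate}
\mathrm{Err}_\eps(T)\leq ce^{cT}\bigl(\|\M u_0^\eps-v_0\|_{H^{-1}(\Gamma)}+\eps^\gamma\bigr)
\end{equation}
with $\gamma=1$ in case \textup{(1)} and $\gamma=\min\{1,2-\alpha\}$ in case \textup{(2)}.
\end{theorem}

Case (1) provides the extension to the logarithmic potential proposed in \cite[Remark 1.9]{Miu}. The exponent $\min\{1,2-\alpha\}$ is optimal (Remark \ref{R:Rate}). It replaces the exponent $1-3\alpha$ of \cite[Theorems 1.7 and 1.8]{Miu}, where equal masses are also assumed. Our last result shows that the number $2$ in case (2) cannot be increased, even under Assumption \ref{A:Reg}.

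\begin{theorem}\label{T:Fail}
Let $F$ satisfy Assumption \ref{A:Reg} and
\begin{equation}\label{E:Asym}
|F'(z)-z_+^2|\leq c(1+|z|),\qquad z_+:=\max\{z,0\}.
\end{equation}
Let $g_0=0$, $g_1=1$, and let $\Gamma$ contain a flat disc of radius $2$. Then there are $T>0$ and $\varphi\in C^5(\Gamma)$ with the following property. For every $\alpha>2$ there are data satisfying \textup{(a)}$_\alpha$ and $\M u_0^\eps=0$, so that $v\equiv0$, for which
\[
(\M u^\eps(T),\varphi)_g\geq\tfrac12\quad\text{for all small }\eps.
\]
For these data \eqref{E:Conv} fails for every $\tau\in[0,T)$.
\end{theorem}

\begin{remark}
Condition \eqref{E:Asym} concerns only the behavior at infinity, so $F$ may agree with $(z^2-1)^2/4$ on any bounded interval. We do not decide the borderline case $\alpha=2$ of Theorem \ref{T:Lim}\,(2), and we do not claim that $3$ is optimal in Theorem \ref{T:Lim}\,(3).
\end{remark}

\subsection{Outline of proof}
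In \cite{Miu} the equation is averaged, and the restriction on $\alpha$ comes from the commutator $\M F'(u^\eps)-F'(\M u^\eps)$. We never estimate this commutator.

For Theorem \ref{T:Diff} we insert $\bar v$ into \eqref{E:CH}. The constant extension commutes with $F'$, so the residuals involve only $(v,\mu)$, and the usual monotonicity argument in $H^{-1}$ handles the nonlinearity. However, $u^\eps$ and $\bar v$ have different masses, and for singular $F$ we cannot repair this by adding a constant to $v$. We put the missing mass where $v$ is close to its mean value.

For Theorem \ref{T:Sharp} we subtract from $u^\eps$ the linear evolution $\ell$ of the transverse oscillation of $u_0^\eps$. The remainder is driven by $\nabla(\ell^3)$, whose space-time $L^2$ norm is $O(\eps^{2-3\alpha})$. Data concentrated in one cell of diameter $\eps$ attain this order.

Theorem \ref{T:Fail} rests on a different mechanism. Under \eqref{E:Asym} the positive part of a large solution spreads much faster than the negative part. On small scales, $\Delta^{-1}u^\eps$ is therefore almost superharmonic and almost increasing in time. A three-circles argument then carries a disturbance from the scale $\eps$ to almost unit scale in a bounded number of steps.

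\subsection{Literature overview}
For parabolic equations in flat and curved thin domains we refer to \cite{HR,PRR} and to the survey in \cite{Miu}. Initial data that grow as the thickness shrinks are a classical theme for the Navier--Stokes equations \cite{RS}. The closest work to ours is \cite{Miu}, from which we take the setting and the linear estimates in Lemma \ref{L:Miu}. Thin-film derivations of surface Navier--Stokes--Cahn--Hilliard equations appear in \cite{ES}. More recent papers treat the $p$-Laplace equation in a moving thin domain \cite{Miu26}, slow manifolds for reaction-diffusion equations \cite{KS}, and an abstract qualitative theory of gradient flows on varying Hilbert spaces \cite{GLR}. We know of no earlier improvement of the range $\alpha\leq6/25$.

Several of our tools are well known. The $H^{-1}$ monotonicity estimate is standard for the Cahn--Hilliard equation \cite{BE,KNP}, and it is used on $\Gamma$ in \cite{Miu}. Subtracting a rough linear evolution is common for stochastic equations \cite{DD}. The proof of Theorem \ref{T:Lim}\,(3) is a quantitative variant of Bruck's argument for gradient flows of even convex functionals \cite{Bru}.

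\subsection{Organization of the paper}
Section \ref{S:Pre} collects uniform inequalities and facts on weak solutions. Section \ref{S:Diff} contains the proofs of Theorems \ref{T:Diff} and \ref{T:Lim}. Theorem \ref{T:Sharp} is proved in Section \ref{S:Layer}, and Theorem \ref{T:Fail} in Section \ref{S:Fail}.

\section{Preliminaries}\label{S:Pre}
Throughout, $\eps$ is small and $c$ denotes positive constants independent of $\eps$ and of time. Constants $c_T$ may also depend on $T$. In proofs we usually drop the superscript $\eps$.

\subsection{Uniform inequalities}
Put $\partial_\nu\varphi:=\bar{\bm{\nu}}\cdot\nabla\varphi$. The next lemma collects results of \cite[Lemmas 2.2, 2.7--2.10, 4.1, 4.4, 4.6, and 4.7]{Miu}, rewritten in the scaled norms.

\begin{lemma}\label{L:Miu}
We have $(\varphi,\bar\eta)=(\M\varphi,\eta)_g$. The maps $\M\colon H_\eps^k\to H^k(\Gamma)$ and $H^k(\Gamma)\ni\eta\mapsto\bar\eta\in H_\eps^k$ are bounded uniformly in $\eps$ for $0\leq k\leq3$, and $\|\nabla\bar\eta\|\leq c\|\nG\eta\|_{L^2(\Gamma)}$. Moreover,
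\begin{gather}
|(\nabla\varphi,\nabla\bar\eta)-(\nG\M\varphi,\nG\eta)_g|\leq c\eps\|\varphi\|_{H_\eps^1}\|\nG\eta\|_{L^2(\Gamma)},\label{E:Form}\\
\|\varphi\|_6\leq c\|\varphi\|_{H_\eps^1},\qquad\|\varphi\|_p\leq c\|\varphi\|^{1-\sigma}\|\varphi\|_{H_\eps^2}^\sigma\quad\Bigl(2\leq p\leq\infty,\ \sigma=\frac34-\frac3{2p}\Bigr).\label{E:Sob}
\end{gather}
If $k=0,1$, $\varphi\in H_\eps^{2+k}$, and $\partial_{\nu_\eps}\varphi=0$ on $\partial\Omega_\eps$, then
\begin{gather}
\|\varphi\|_{H_\eps^{2+k}}\leq c(\|\Delta\varphi\|_{H_\eps^k}+\|\varphi\|),\qquad\|\partial_\nu\varphi\|\leq c\eps\|\varphi\|_{H_\eps^2},\label{E:Ell}\\
\|\M\Delta\varphi-A_g\M\varphi\|_{H^k(\Gamma)}\leq c\eps\|\varphi\|_{H_\eps^{2+k}}.\label{E:Comm}
\end{gather}
\end{lemma}

The formula for $J$ gives $\|\M1-1\|_{C^1(\Gamma)}\leq c\eps$. We define
\[
P\varphi:=\frac{\M\varphi}{\M1},\qquad Q\varphi:=\varphi-\overline{P\varphi}.
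\]
Then $Q$ is the orthogonal projection of $L_\eps^2$ onto the kernel of $\M$.

\begin{lemma}\label{L:Q}
Let $\varphi\in H_\eps^1$, and let $q\in L_\eps^2$ satisfy $\M q=0$. Then
\begin{gather}
\|Q\varphi\|\leq c\eps\|\partial_\nu\varphi\|,\qquad|(q,\varphi)|\leq c\eps\bigl\|\M|q|\bigr\|_{L^2(\Gamma)}\|\partial_\nu\varphi\|\leq c\eps\|q\|\|\partial_\nu\varphi\|,\label{E:Q}\\
\|\varphi\|_6\leq c\eps^{-2/3}(\|\varphi\|+\eps\|\nabla\varphi\|).\label{E:Cell}
\end{gather}
If $(\varphi,1)=0$, then Poincar\'e's inequality $\|\varphi\|\leq c\|\nabla\varphi\|$ holds.
\end{lemma}

\begin{proof}
Since $P\varphi(y)$ is a mean value of $\varphi$ over a normal segment, we have $|Q\varphi|\leq c\eps\,\overline{\M|\partial_\nu\varphi|}$. This and $(q,\varphi)=(q,Q\varphi)$ give \eqref{E:Q}.

By means of the charts in \cite[Lemma 6.2]{Miu}, we cover $\Omega_\eps$ with bounded overlap by cells $\mathcal{C}$ that are uniformly bi-Lipschitz images of $(0,\eps)^3$. For the Lebesgue measure, scaling gives
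\[
\|\varphi\|_{L^6(\mathcal{C})}\leq c(\eps^{-1}\|\varphi\|_{L^2(\mathcal{C})}+\|\nabla\varphi\|_{L^2(\mathcal{C})}).
\]
We sum over the cells, using $\ell^2\subset\ell^6$, and pass to the scaled norms. This gives \eqref{E:Cell}.

If $(\varphi,1)=0$, then $(\M\varphi,1)_g=0$. Poincar\'e's inequality on $\Gamma$ and \eqref{E:Form} with $\eta=\M\varphi$ yield $\|\M\varphi\|_{L^2(\Gamma)}\leq c\|\nabla\varphi\|+c\eps\|\varphi\|$. We add the bound for $Q\varphi$ and absorb $c\eps\|\varphi\|$.
\end{proof}

For $f\in H_\eps^{-1}$ with $(f,1)=0$, let $Lf\in H^1_\eps$ be the mean-zero solution of $(\nabla Lf,\nabla\varphi)=(f,\varphi)$ for all $\varphi\in H_\eps^1$. By Poincar\'e's inequality, $\|f\|_{-1}:=\|\nabla Lf\|$ is equivalent to $\|f\|_{H_\eps^{-1}}$ uniformly in $\eps$. If also $f\in H_\eps^1$, then
\begin{equation}\label{E:Int}
\|f\|^2\leq\|f\|_{-1}\|\nabla f\|.
\end{equation}

\subsection{Weak solutions}\label{SS:Weak}
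Under Assumption \ref{A:Gen}, put $B(z):=F(z)+\lambda z^2/2$ and $\partial F(z):=\partial B(z)-\lambda z$. On $I$ this is $F'(z)$.

\begin{definition}
A pair $(u,w)$ is a global weak solution to \eqref{E:CH} if $u(0)=u_0^\eps$ and the following holds for all $T>0$. We have $u\in L^\infty(0,T;H_\eps^1)\cap H^1(0,T;H_\eps^{-1})$ and $w\in L^2(0,T;H_\eps^1)$, and there is $\xi\in L^2(0,T;L_\eps^2)$ with $\xi\in\partial F(u)$ a.e.\ such that
\begin{equation}\label{E:WF}
(\partial_tu,\varphi)+(\nabla w,\nabla\varphi)=0,\qquad(w,\varphi)=(\nabla u,\nabla\varphi)+(\xi,\varphi)
\end{equation}
for all $\varphi\in H_\eps^1$ and a.a.\ $t$. Weak solutions to \eqref{E:Lim} are defined in the same way, with $\Gamma$, $\nG$, and $(\cdot,\cdot)_g$.
\end{definition}

Under Assumption \ref{A:Reg} this is the notion used in \cite{Miu}. The mean value $m$ of a solution is conserved. Given $m\in I$, we fix $\theta\in C_c^\infty(I)$ with $0\leq\theta\leq1$ and $\theta=1$ on an interval $[m-r,m+r]$, $r>0$. Taking $\varphi=\theta(u)$, we get
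\begin{equation}\label{E:Theta}
(w,\theta(u))=(\theta'(u),|\nabla u|^2)+((\theta F')(u),1),
\end{equation}
and similarly on $\Gamma$. Also,
\begin{equation}\label{E:Pos}
(\theta(\eta),1)_g>0\quad\text{for every }\eta\in H^1(\Gamma)\text{ with mean }m,
\end{equation}
and similarly on $\Omega_\eps$. Indeed, otherwise the truncation of $\eta$ to $[m-r,m+r]$ has zero gradient. It is then identically $m-r$ or identically $m+r$, which contradicts the value of the mean.

\begin{proposition}\label{P:WP}
For admissible data, \eqref{E:CH} has a unique global weak solution. For a.a.\ $t$, $u(t)$ lies in $H_\eps^2$ and satisfies the Neumann condition, and
\begin{equation}\label{E:En}
E_\eps(u(t))+\int_0^t\|\nabla w\|^2\,ds=E_\eps(u_0),\qquad\|\Delta u\|^2\leq(\nabla w,\nabla u)+\lambda\|\nabla u\|^2.
\end{equation}
The first relation holds for every $t$. The difference $e$ of two solutions with equal means satisfies
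\begin{equation}\label{E:Stab}
\|e(T)\|_{-1}^2+\int_0^T\|\nabla e\|^2\,dt\leq e^{cT}\|e(0)\|_{-1}^2.
\end{equation}
The analogous statements hold for \eqref{E:Lim}.
\end{proposition}

\begin{proof}
This is classical \cite{KNP,AW}. We recall an argument that applies equally to $A_g$. By \eqref{E:Int}, the energy is lower semicontinuous and convex up to a quadratic term on the functions of mean $m$, equipped with the metric $\|\cdot\|_{-1}$. It therefore has a gradient flow $u$, which satisfies the energy identity \cite[Chapter III]{Bre}. For a.a.\ $t$, the function $u(t)$ minimizes
\[
\tfrac12\|\nabla\varphi\|^2+(B(\varphi),1)-(f,\varphi),\qquad f:=\lambda u-L\partial_tu,
\]
among functions of mean $m$. Since $m\in I$, this constraint has a Lagrange multiplier $k(t)$. Comparison with the constants $m\pm r$ gives $|k|\leq c(1+\|f\|)(1+\|u\|)$. By Jensen's inequality, the resolvents of $-\Delta$ do not increase $(B(\varphi),1)$. Hence $-\Delta+\partial B$ is maximal monotone in $L^2_\eps$ \cite[Proposition 2.17]{Bre}, and $-\Delta u+\beta=f+k$ with $\beta\in\partial B(u)$ and $(\beta,-\Delta u)\geq0$. Thus $w:=k-L\partial_tu$ gives a weak solution satisfying \eqref{E:En}.

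For two weak solutions, testing with $Le$ gives $\frac12\frac{d}{dt}\|e\|_{-1}^2+\|\nabla e\|^2\leq\lambda\|e\|^2$. By \eqref{E:Int} this implies \eqref{E:Stab}, and so $u$ and $\nabla w$ are unique. The mean of $w$ is determined by \eqref{E:Theta} and \eqref{E:Pos}.
\end{proof}

Under Assumption \ref{A:Reg} we also have $u\in L^2(0,T;H_\eps^3)$ by \cite[Proposition 3.6]{Miu}. We use the following chain rule \cite[Lemmas 2.12, 2.15, and 2.18]{Miu}. If $U\in L^2(0,T;H_\eps^3)\cap H^1(0,T;H_\eps^{-1})$ satisfies the Neumann condition, then $U\in C([0,T];H_\eps^1)$, $F'(U)\in L^2(0,T;H_\eps^1)$, and
\begin{equation}\label{E:Chain}
\frac{d}{dt}E_\eps(U)=(\partial_tU,-\Delta U+F'(U)).
\end{equation}
The same holds on $\Gamma$ with $A_g$ in place of $\Delta$.

\section{Difference estimate and thin-film limit}\label{S:Diff}

\subsection{Difference estimate}

\begin{proof}[Proof of Theorem \ref{T:Diff}]
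Put $d:=\|u_0-\bar v_0\|_{H_\eps^{-1}}+\eps$ and $k(t):=1+\|\nG\mu(t)\|_{L^2(\Gamma)}^2$. By \eqref{E:En} on $\Gamma$, mass conservation, and elliptic regularity,
\begin{equation}\label{E:vB}
\|v\|_{H^1(\Gamma)}\leq c,\qquad\|v\|_{H^2(\Gamma)}+\|\partial_tv\|_{H^{-1}(\Gamma)}\leq ck^{1/2},\qquad\int_0^Tk\,dt\leq c+T.
\end{equation}

\emph{Step 1: correction of the mass.} Let $\theta$ be the cut-off function associated with the mean of $v_0$, and set $\chi:=\theta(v)$ and $b(t):=(\bar\chi(t),1)$. The orbit of $v$ is bounded in $H^1(\Gamma)$. So \eqref{E:Pos} and Rellich's theorem give
\begin{equation}\label{E:b}
b(t)\geq b_0>0\quad\text{for all }t\geq0,
\end{equation}
with $b_0$ independent of $\eps$. Clearly $\|\chi\|_{H^1(\Gamma)}\leq c$. For $\eta\in H^1(\Gamma)$, the embedding $H^1(\Gamma)\subset L^4(\Gamma)$ gives
\[
\|\theta'(v)\eta\|_{H^1(\Gamma)}\leq c(1+\|v\|_{H^2(\Gamma)})\|\eta\|_{H^1(\Gamma)}.
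\]
Mollifying $v$ in time, we find that $(\partial_t\chi,\eta)_g=(\partial_tv,\theta'(v)\eta)_g$. Hence $\|\partial_t\bar\chi\|_{H_\eps^{-1}}+|b'|\leq ck$.

Let $\delta(t):=(u(t)-\bar v(t),1)$. Conservation of both masses gives
\[
\delta(t)-\delta(0)=-(v(t)-v_0,\M1-1)_g.
\]
Thus $|\delta|\leq|\delta(0)|+c\eps$ and $|\delta'|\leq c\eps k$. The function $s:=\delta/b$ therefore satisfies
\begin{equation}\label{E:s}
|s|\leq c\min\{d,c_0\},\qquad\|s\bar\chi\|_{H_\eps^1}\leq cd,\qquad\|\partial_t(s\bar\chi)\|_{H_\eps^{-1}}\leq cdk,
\end{equation}
and $e:=u-\bar v-s\bar\chi$ has mean zero.

Choose $c_0$ so small that, wherever $\chi\neq0$, both $v$ and $v+s\chi$ lie in a fixed compact subinterval of $I$. Let $\zeta\in\partial F(v)$ be the selection in the weak form of \eqref{E:Lim}. Define $\zeta_1:=F'(v+s\chi)$ where $\chi\neq0$, and $\zeta_1:=\zeta$ elsewhere. Then
\begin{equation}\label{E:zeta}
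\zeta_1\in\partial F(v+s\chi),\qquad|\zeta_1-\zeta|\leq cd.
\end{equation}

\emph{Step 2: energy method.} Given $\varphi\in H_\eps^1$, we test \eqref{E:Lim} with $\M\varphi$, apply \eqref{E:Form}, and subtract the result from \eqref{E:WF}. By \eqref{E:vB}, \eqref{E:s}, and \eqref{E:zeta},
\begin{align*}
(\partial_te,\varphi)+(\nabla(w-\bar\mu),\nabla\varphi)&=R_1(\varphi),&|R_1(\varphi)|&\leq cdk\|\varphi\|_{H_\eps^1},\\
(w-\bar\mu,\varphi)-(\nabla e,\nabla\varphi)-(\xi-\bar\zeta_1,\varphi)&=R_2(\varphi),&|R_2(\varphi)|&\leq cd\|\varphi\|_{H_\eps^1}.
\end{align*}
Take $\varphi=Le$ in the first line and $\varphi=e$ in the second. Since $(\xi-\bar\zeta_1)e\geq-\lambda e^2$, we obtain
\[
\frac12\frac{d}{dt}\|e\|_{-1}^2+\|\nabla e\|^2\leq\lambda\|e\|^2+cd\|\nabla e\|+cdk\|e\|_{-1}.
\]
By \eqref{E:Int} and Young's inequality,
\[
\frac{d}{dt}\|e\|_{-1}^2+\|\nabla e\|^2\leq ck(\|e\|_{-1}^2+d^2),\qquad\|e(0)\|_{-1}\leq cd.
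\]
Gronwall's inequality, \eqref{E:vB}, and \eqref{E:s} now bound the first two terms of $\mathrm{Err}_\eps(T)$. For the third we write $\M u-v=\M(u-\bar v)+(\M1-1)v$.
\end{proof}

\subsection{Weak convergence}

\begin{proposition}\label{P:Conv}
Let Assumption \ref{A:Gen} hold and the data be admissible. Suppose that $\|u^\eps(t_0)-\bar v(t_0)\|_{H_\eps^{-1}}\to0$ for some $t_0\geq0$. Then \eqref{E:Conv} holds for $t_0<\tau<T$. It also holds for $\tau=t_0$ if $E_\eps(u^\eps(t_0))$ is bounded.
\end{proposition}

\begin{proof}
We may assume $t_0=0$. By Theorem \ref{T:Diff}, $\mathrm{Err}_\eps(T)\to0$. The mean $m_\eps$ of $u$ tends to the mean $m\in I$ of $v$. Convexity of $B$ and \eqref{E:WF} give
\[
E_\eps(u)-(F(m_\eps),1)-\frac\lambda2\|u-m_\eps\|^2\leq(w,u-m_\eps)=-\frac12\frac{d}{dt}\|u-m_\eps\|_{-1}^2.
\]
Hence $\tau E_\eps(u(\tau))\leq\int_0^\tau E_\eps(u)\,dt\leq c_T$. So in both cases $E_\eps(u(\tau))$ is bounded. By \eqref{E:En}, $u$ is bounded in $L^\infty(\tau,T;H_\eps^1)$ and $\nabla w$ in $L^2(\tau,T;L_\eps^2)$. This proves the first line of \eqref{E:Conv}. By interpolation it also shows that
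\begin{equation}\label{E:UnifL2}
\sup_{\tau\leq t\leq T}\|u(t)-\bar v(t)\|\to0.
\end{equation}

By \eqref{E:b} and \eqref{E:UnifL2}, $(\theta(u),1)\geq b_0/2$ on $[\tau,T]$ for small $\eps$. Then \eqref{E:Theta} and Poincar\'e's inequality bound the mean of $w$ by $c(1+\|\nabla u\|^2+\|\nabla w\|)$. Thus $w$ is bounded in $L^2(\tau,T;H_\eps^1)$.

Let $\tilde\mu$ be a weak limit point of $\M w$. We pass to the limit in the first equation of \eqref{E:WF}, with constant extensions as test functions. By \eqref{E:Form} we get $\nG\tilde\mu=\nG\mu$. Next, each of the three functions of time
\[
(w,\theta(u)-\theta(\bar v)),\quad(\theta'(u),|\nabla u|^2-|\nabla\bar v|^2),\quad(\theta'(u)-\theta'(\bar v),|\nabla\bar v|^2)
\]
tends to zero in $L^1(\tau,T)$. This follows from \eqref{E:UnifL2}, $\mathrm{Err}_\eps(T)\to0$, and $\|\nabla\bar v\|_4\leq c\|v\|_{H^2(\Gamma)}$. Also $|\nabla\bar v|=(1+O(\eps))|\overline{\nG v}|$, and $\theta F'$ is Lipschitz. So \eqref{E:Theta} gives in the limit
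\[
(\tilde\mu,\theta(v))_g=(\theta'(v),|\nG v|^2)_g+((\theta F')(v),1)_g=(\mu,\theta(v))_g.
\]
By \eqref{E:Pos}, $\tilde\mu=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Lim} in cases \textup{(1)} and \textup{(2)}]
Write $u_0=\overline{Pu_0}+q$ with $q:=Qu_0$. By Lemma \ref{L:Miu} and duality,
\begin{equation}\label{E:Pu0}
\|\overline{Pu_0}-\bar v_0\|_{H_\eps^{-1}}\leq c\|Pu_0-v_0\|_{H^{-1}(\Gamma)}\leq c\|\M u_0-v_0\|_{H^{-1}(\Gamma)}+c\eps.
\end{equation}
The right-hand side tends to zero by (b), since $L^2(\Gamma)$ is compactly embedded in $H^{-1}(\Gamma)$. By \eqref{E:Q},
\[
\|q\|_{H_\eps^{-1}}\leq c\eps\bigl\|\M|q|\bigr\|_{L^2(\Gamma)}\leq c\eps^2\|\nabla u_0\|.
\]
In case (2) this is at most $c\eps^{2-\alpha}$, because $F$ is bounded below.

In case (1), suppose for instance that $D\subset(-\infty,z_*]$. Then $|u_0|\leq|z_*|+z_*-u_0$, and so $\M|q|\leq2\M|u_0|\leq c(1+|\M u_0|)$. The last function is bounded in $L^2(\Gamma)$ by (b), and thus $\|q\|_{H_\eps^{-1}}\leq c\eps$.

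Theorem \ref{T:Diff} and Proposition \ref{P:Conv} give all the assertions. If the energy is bounded, then $\|q\|_{H^{-1}_\eps}\leq c\eps^2$, so the assertion on $\tau=0$ is proved in case (3) as well.
\end{proof}

\begin{remark}\label{R:Rate}
Both exponents in $\min\{1,2-\alpha\}$ are optimal already for $F=0$. Let $\Gamma$ be the unit sphere, $g_0=0$, and $g_1=1$. Let $u_0^\eps$ be the lowest Neumann eigenfunction of the form $R(|x|)x_3/|x|$, normalized by $\M u_0^\eps=v_0:=y_3$. The trial function $R=1$ shows that its eigenvalue satisfies $\lambda_\eps\leq2/(1+\eps)$. So (a)$_0$ holds by \eqref{E:Q}, while
\[
\M u^\eps-v=(e^{-\lambda_\eps^2t}-e^{-4t})y_3
\]
is at least of order $\eps$. Next, with $h$ and $\sigma$ as in Section \ref{SS:Blow}, the data $u_0^\eps=\eps^{1-\alpha}h(\sigma)$ satisfy (a)$_\alpha$ and $\M u_0^\eps=0$. For them, $\mathrm{Err}_\eps(T)\geq\|u_0^\eps\|^2/\|u_0^\eps\|_{H_\eps^1}\geq c^{-1}\eps^{2-\alpha}$.
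\end{remark}

\subsection{The quartic potential}
We use the following inequality of Hardy type. For $f\geq0$, $p>1$, and $0<a<1/(p-1)$,
\begin{equation}\label{E:Hardy}
\int_0^Tt^{a-1}f(t)\int_0^tf(s)^{p-1}\,ds\,dt\leq\frac p{1-(p-1)a}\int_0^Tt^af^p\,dt.
\end{equation}
It follows by integrating Young's inequality
\[
f(t)f(s)^{p-1}\leq\frac1p\Bigl(\frac ts\Bigr)^{(p-1)\beta}f(t)^p+\frac{p-1}p\Bigl(\frac st\Bigr)^\beta f(s)^p,\qquad\beta=\frac{1+a}p.
\]

\begin{proof}[Proof of Theorem \ref{T:Lim} in case \textup{(3)}]
Let $U$ be the solution to \eqref{E:CH} with datum $\overline{Pu_0}$. Its energy is bounded, so $\|U(t)\|_4\leq c$. By \eqref{E:Pu0} and Theorem \ref{T:Diff}, $\|U(t)-\bar v(t)\|_{H_\eps^{-1}}\to0$. Put
\[
e:=u-U,\qquad X:=\|e\|_{-1}^2,\qquad G:=\|\nabla e\|,\qquad N:=\|e\|_4.
\]
By Proposition \ref{P:Conv}, it is enough to show that $X(T)\to0$ for every $T>0$.

Let $\Lambda:=\eps^{-\alpha/2}$. The function $q:=e(0)=Qu_0$ satisfies $\|q\|\leq c\|u_0\|_4\leq c\Lambda$. By \eqref{E:Q}, \eqref{E:Stab}, and \eqref{E:Ell} applied to $Le$,
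\begin{equation}\label{E:qLe}
|(q,Le(t))|\leq c\min\{\eps^2\Lambda^2,\ \eps^2\Lambda N(t)\}.
\end{equation}
We have $F'(u)-F'(U)=e^3+r$ with $r=3Ue^2+3U^2e-e$. For each $\kappa>0$,
\[
\|r\|_{4/3}\leq c(N^2+N)\leq\kappa N^3+c_\kappa N.
\]
We test the equation for $e(s)$ first with $Le(s)$, and then with the fixed function $Le(t)$. This gives
\begin{gather*}
X'+2G^2+2(1-\kappa)N^4\leq c_\kappa N^2,\\
X(t)\leq(q,Le(t))+G(t)\int_0^tG\,ds+N(t)\int_0^t\{(1+\kappa)N^3+c_\kappa N\}\,ds.
\end{gather*}
Fix $a\in(0,1/5)$. We insert both inequalities into $(t^aX)'=at^{a-1}X+t^aX'$ and use \eqref{E:Hardy} with $p=2$ and $p=4$. The result is
\begin{multline}\label{E:Weighted}
T^aX(T)+\Bigl(2-\frac{2a}{1-a}\Bigr)\int_0^Tt^aG^2\,dt+\Bigl(2-2\kappa-\frac{4a(1+\kappa)}{1-3a}\Bigr)\int_0^Tt^aN^4\,dt\\
\leq a\int_0^Tt^{a-1}|(q,Le)|\,dt+c_\kappa\int_0^Tt^aN^2\,dt.
\end{multline}
Since $a<1/5$, we can fix $\kappa$ so that both coefficients on the left are positive.

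Let $\delta>0$. By \eqref{E:Sob} and \eqref{E:Int}, $N\leq cX^{1/16}G^{7/8}$, so that $N^2\leq\delta G^2+c_\delta X$. We split the first integral on the right of \eqref{E:Weighted} at $t_*:=\eps^2\Lambda^{-2}$. By \eqref{E:qLe} and Young's inequality, it is at most
\[
ct_*^a\eps^2\Lambda^2+c_\delta(\eps^2\Lambda)^{4/3}\int_{t_*}^\infty t^{a-4/3}\,dt+\delta\int_0^Tt^aN^4\,dt
\leq c_\delta t_*^a\eps^2\Lambda^2+\delta\int_0^Tt^aN^4\,dt.
\]
Taking $\delta$ small and applying Gronwall's inequality, we get
\[
T^aX(T)\leq ce^{cT}t_*^a\eps^2\Lambda^2=ce^{cT}\eps^{2(1+a)-\alpha(1-a)}.
\]
Since $\alpha<3$, the exponent is positive for $a$ close to $1/5$.
\end{proof}

\section{Analysis of the initial layer}\label{S:Layer}

\subsection{Uniform estimates up to the initial time}

\begin{proof}[Proof of Theorem \ref{T:Sharp}\,\textup{(1)}]
We may take $\alpha=2/3$. By Theorem \ref{T:Lim}, \eqref{E:Conv} holds for every $\tau>0$. So it suffices to prove, for small $\eps$,
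\begin{equation}\label{E:Goal}
\|\M u\|_{L^\infty(0,T;H^1(\Gamma))}+\|\M w\|_{L^2(0,T;H^1(\Gamma))}\leq c_T.
\end{equation}
We abbreviate $L^p(0,T;\mathcal{X})$ to $L^p\mathcal{X}$.

\emph{Step 1: the linear layer.} Let $q:=Qu_0$ and $\ell(t):=e^{-t\Delta^2}q$, where $\Delta$ is the Neumann Laplacian. The function $\overline{Pu_0}$ is bounded in $H_\eps^1$. So (a)$_{2/3}$ and \eqref{E:Q} give $\|(-\Delta)^{k/2}q\|\leq c\eps^{1/3-k}$ for $k=-1,0,1$. The spectral theorem, Poincar\'e's inequality, and \eqref{E:Ell} then yield
\begin{equation}\label{E:ell}
\|\ell\|_{L^\infty H_\eps^k}+\|\ell\|_{L^2H_\eps^{k+2}}\leq c\eps^{1/3-k},\qquad k=-1,0,1.
\end{equation}
We apply \eqref{E:Cell} to $\ell$ and $\nabla\ell$ to get the first two of the bounds
\begin{equation}\label{E:ell6}
\|\ell\|_{L^\infty L_\eps^6}\leq c\eps^{-1/3},\qquad\|\nabla\ell\|_{L^2L_\eps^6}\leq c\eps^{2/3},\qquad\|\ell\|_{L^8L_\eps^6}\leq c\eps^{1/12}.
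\end{equation}
The third follows by interpolating the first with $\|\ell\|_{L^2L_\eps^6}\leq c\|\ell\|_{L^2H_\eps^1}\leq c\eps^{4/3}$.

\emph{Step 2: the average of the layer.} Let $\phi:=\M\ell$, so that $\phi(0)=0$. For $\eta\in H^1(\Gamma)$ we have $(\partial_t\phi,\eta)_g=(\nabla\Delta\ell,\nabla\bar\eta)$. Hence, by \eqref{E:Form} and \eqref{E:Comm},
\[
|(\partial_t\phi,\eta)_g-(\nG A_g\phi,\nG\eta)_g|\leq c\eps\|\ell\|_{H_\eps^3}\|\nG\eta\|_{L^2(\Gamma)}.
\]
We take $\eta=-A_g\phi$ and use the chain rule on $\Gamma$. This bounds $\nG\phi$ in $L^\infty L^2(\Gamma)$ and $\nG A_g\phi$ in $L^2L^2(\Gamma)$ by $c\eps\|\ell\|_{L^2H_\eps^3}$. Both $\phi$ and $A_g\phi$ have mean zero. Using \eqref{E:Comm} once more, and then \eqref{E:ell}, we arrive at
\begin{equation}\label{E:Mell}
\|\M\ell\|_{L^\infty H^1(\Gamma)}+\|\M\Delta\ell\|_{L^2H^1(\Gamma)}\leq c\eps^{1/3}.
\end{equation}

\emph{Step 3: the remainder.} Put
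\[
U:=u-\ell,\qquad W:=-\Delta U+F'(U),\qquad Z:=F'(U+\ell)-F'(U).
\]
Then $w=-\Delta\ell+W+Z$ and $U(0)=\overline{Pu_0}$, and $(\partial_tU,\varphi)=-(\nabla(W+Z),\nabla\varphi)$ for $\varphi\in H^1_\eps$. By \eqref{E:Chain},
\[
\frac{d}{dt}E_\eps(U)+\frac12\|\nabla W\|^2\leq\frac12\|\nabla Z\|^2.
\]
The initial energy $E_\eps(U(0))$ and the conserved mean of $U$ are bounded. Therefore the continuous function
\[
Y(t):=1+\sup_{s\leq t}\|U(s)\|_{H_\eps^1}+\|\nabla W\|_{L^2(0,t;L_\eps^2)}
\]
satisfies
\begin{equation}\label{E:Y1}
Y(t)\leq c+c\|\nabla Z\|_{L^2(0,t;L_\eps^2)}.
\end{equation}
Since $F''\geq-\lambda$, we have $\|\Delta U\|^2\leq\|\nabla W\|\|\nabla U\|+\lambda\|\nabla U\|^2$. Together with \eqref{E:Ell}, this gives
\begin{equation}\label{E:Y2}
\|U\|_{L^4(0,t;H_\eps^2)}\leq c_TY(t),\qquad t\leq T.
\end{equation}
Now $\nabla Z=F''(U+\ell)\nabla\ell+\{F''(U+\ell)-F''(U)\}\nabla U$. By Assumption \ref{A:Reg}, H\"older's inequality, and \eqref{E:Sob},
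\[
\|\nabla Z\|\leq c(Y^2+\|\ell\|_6^2)\|\nabla\ell\|_6+c(Y+\|\ell\|_6)\|\ell\|_6\|U\|_{H_\eps^2}.
\]
By \eqref{E:ell6}, the term $\|\ell\|_6^2\|\nabla\ell\|_6$ is bounded in $L^2(0,T)$. It is this term that requires $\alpha\leq2/3$. Every other term carries a positive power of $\eps$, and \eqref{E:ell6} and \eqref{E:Y2} give
\begin{equation}\label{E:Z}
\|\nabla Z\|_{L^2(0,t;L_\eps^2)}\leq c+c_T\eps^{1/12}Y(t)^2.
\end{equation}
By \eqref{E:Y1}, we have $Y\leq c_1+c_T\eps^{1/12}Y^2$ on $[0,T]$, with a constant $c_1\geq Y(0)$ independent of $\eps$. For small $\eps$ this excludes the value $Y=2c_1$. By continuity, $Y(T)<2c_1$.

Thus $U$ is bounded in $L^\infty H_\eps^1$, and by \eqref{E:Z}, $\nabla(W+Z)$ is bounded in $L^2L_\eps^2$. Moreover,
\[
|(W+Z,1)|=|(F'(u),1)|\leq c(1+\|U\|_6^3+\|\ell\|_6^3)
\]
is bounded in $L^2(0,T)$ by \eqref{E:ell6}. Hence $W+Z$ is bounded in $L^2H_\eps^1$. Averaging and adding \eqref{E:Mell}, we obtain \eqref{E:Goal}.
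\end{proof}

\subsection{Blow-up beyond the threshold}\label{SS:Blow}

\begin{proof}[Proof of Theorem \ref{T:Sharp}\,\textup{(2)}]
Since (a)$_\alpha$ becomes weaker as $\alpha$ grows, we may assume $2/3<\alpha<1$. Put $\Lambda:=\eps^{-\alpha}$. Take local coordinates $s\in\R^2$ on $\Gamma$ in which the metric is Euclidean at $s=0$. Define the transverse coordinate
\[
\sigma(y+r\bm{\nu}(y)):=\int_{\eps g_0(y)}^rJ(y,r')\,dr'\Big/\int_{\eps g_0(y)}^{\eps g_1(y)}J(y,r')\,dr',
\]
which satisfies $|\nabla\sigma|\leq c/\eps$. Choose $h\in C^\infty([0,1])$ with $\int_0^1h=0$ and $\int_0^1h^3=1$. Choose also a smooth $\chi\geq0$, $\chi\not\equiv0$, with compact support in the unit disc, and set
\[
u_0:=\Lambda\chi(s/\eps)h(\sigma).
\]
Then $\M u_0=0$, $\|u_0\|\leq c\Lambda\eps$, $\|\nabla u_0\|\leq c\Lambda$, and $\|u_0\|_4^4\leq c\Lambda^4\eps^2\leq c\Lambda^2$. So (a)$_\alpha$ holds.

By \eqref{E:En}, $\|\nabla u(t)\|\leq c\Lambda$ and $\|u(t)-u_0\|_{-1}\leq c\Lambda t^{1/2}$. Let $0<\kappa\leq1$ and $t\leq\kappa\eps^4$. Then \eqref{E:Int} and \eqref{E:Cell} give
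\[
\|u(t)-u_0\|\leq c\kappa^{1/4}\Lambda\eps,\qquad\|u(t)\|\leq c\Lambda\eps,\qquad\|u(t)\|_4\leq\|u(t)\|^{1/4}\|u(t)\|_6^{3/4}\leq c\Lambda\eps^{1/2}.
\]
Consequently,
\begin{equation}\label{E:Cube}
\|u(t)^3-u_0^3\|_1\leq c\kappa^{1/4}\Lambda^3\eps^2.
\end{equation}

Let $\phi\in C_c^\infty(\R^2)$ equal $|s|^2/2$ on the unit disc, and put $\eta:=A_g[\eps^2\phi(s/\eps)]$. Then $\eta=2+O(\eps)$ on $\{|s|\leq\eps\}$, and
\[
|\eta|\leq c,\qquad\|\eta\|_{H^k(\Gamma)}\leq c\eps^{1-k}\quad(k=-1,0,1).
\]
In particular, $(u_0^3,\bar\eta)=\Lambda^3(\chi(s/\eps)^3\M1,\eta)_g\geq c^{-1}\Lambda^3\eps^2$, and $|(u(t),\bar\eta)|\leq c\Lambda\eps^2$. We fix $\kappa$ small, independently of $\eps$. By \eqref{E:Cube} and \eqref{E:Form}, for small $\eps$ and a.a.\ $t\leq\kappa\eps^4$,
\begin{align*}
c^{-1}\Lambda^3\eps^2\leq(F'(u),\bar\eta)&=(\M w,\eta)_g-(\nabla u,\nabla\bar\eta)\\
&\leq c\eps^2\|\M w\|_{H^1(\Gamma)}+c\|\M u\|_{H^1(\Gamma)}+c\eps\Lambda.
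\end{align*}
We average over $(0,\kappa\eps^4)$ and use the Cauchy--Schwarz inequality. Since $\eps\Lambda\to0$, this gives
\[
\|\M w\|_{L^2(0,\kappa\eps^4;H^1(\Gamma))}+\|\M u\|_{L^\infty(0,\kappa\eps^4;H^1(\Gamma))}\geq c^{-1}\eps^{2-3\alpha}\to\infty.\qedhere
\]
\end{proof}

\section{Failure of the limit equation}\label{S:Fail}
This section contains the proof of Theorem \ref{T:Fail}. In suitable coordinates $x=(x',x_3)$, the part of $\Omega_\eps$ over the flat disc is $\{|x'|<2\}\times(0,\eps)$. Functions on this cylinder that vanish near $|x'|=2$ are extended by zero.

\subsection{Initial data and test functions}
Given $\alpha>2$, fix an integer $n\geq2$ with $4+45/n\leq2\alpha$, and set
\[
K:=\eps^{-1/n},\qquad\Lambda:=K^{15},\qquad\rho_j:=K^j\eps\quad(0\leq j\leq n).
\]
Let $\eta\in C_c^\infty(\R^2)$ be radial with integral one, positive on $\{1/2<|x'|<1\}$, and zero elsewhere. The smooth function
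\[
\Phi(x'):=\frac1{2\pi}\int_{\R^2}\Bigl(\log\frac{|x'|}{|z|}\Bigr)_+\eta(z)\,dz
\]
satisfies $\Delta\Phi=\eta$. It vanishes for $|x'|\leq1/2$ and is positive elsewhere. For a smooth $\chi\not\equiv0$ with compact support in $\{1/2<|x'|<1\}$, put
\[
\Theta:=\chi(x'/\eps)\cos(\pi x_3/\eps),\qquad\Phi_0:=\Phi(x'/\eps)-\Theta,\qquad\Phi_j:=\Phi(x'/\rho_j)\quad(j\geq1).
\]
We take $\chi$ so small in $C^2$ that $\Phi_0\geq0$ and $\Delta\Phi_0\geq0$. By scaling, this choice does not depend on $\eps$, and neither does the number $c_*:=\|\nabla\Theta\|^2>0$. Define
\[
\eta_j:=\Delta\Phi_j\geq0\quad(0\leq j\leq n),\qquad\phi_j:=\Phi_{j-1}-2\Phi_j+\Phi_{j+1}\quad(1\leq j<n).
\]
For real $r$ we have
\[
(r+\log K)_+-2r_++(r-\log K)_+=(\log K-|r|)_+.
\]
Also $\Phi_1=\Phi_2=0$ on the support of $\Theta$. It follows that $\phi_j$ satisfies the Neumann condition and
\begin{equation}\label{E:phi}
0\leq\phi_j\leq c\log K,\qquad\phi_j=0\ \text{ for }|x'|\geq\rho_{j+1},\qquad\|\Delta\phi_j\|_{H_\eps^1}\leq c\rho_{j-1}^{-2}.
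\end{equation}

For $0\leq b\leq\Lambda$, let $u_b$ be the solution with datum $b\Delta\Theta$. We have $\M\Delta\Theta=0$. Since $|F(z)|\leq c(1+|z|^3)$ by \eqref{E:Asym},
\[
\|b\Delta\Theta\|^2+|E_\eps(b\Delta\Theta)|\leq c\Lambda^3\eps^{-4}\leq c\eps^{-2\alpha}.
\]
So all these data satisfy (a)$_\alpha$.

\subsection{Propagation through the scales}

\begin{lemma}\label{L:Cascade}
Let $0<T\leq1$. For all small $\eps$ there is $b\in(0,\Lambda)$ such that
\begin{equation}\label{E:One}
\int_0^T\|(u_b)_+\|^2\,dt=1.
\end{equation}
\end{lemma}

\begin{proof}
The integral is continuous in $b$ by \eqref{E:Stab}, and it vanishes for $b=0$. So it suffices to show that it tends to infinity for $u:=u_\Lambda$.

Testing with $Lu$ and using \eqref{E:Asym}, we get
\[
\frac12\frac{d}{dt}\|u\|_{-1}^2+\|\nabla u\|^2+\|u_+\|_3^3\leq c(1+\|u\|^2),\qquad\|u(0)\|_{-1}^2=c_*\Lambda^2.
\]
By \eqref{E:Int} and Gronwall's inequality,
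\begin{equation}\label{E:Apr}
\int_0^1\bigl(\|u\|_{H_\eps^1}^2+\|u_+\|_3^3\bigr)\,dt\leq c\Lambda^2.
\end{equation}

Consider the nonnegative and nondecreasing functions
\[
G_0(t):=c_*\Lambda+\int_0^t(u_+^2,\eta_0)\,ds,\qquad G_j(t):=\int_0^t(u_+^2,\eta_j)\,ds\quad(j\geq1).
\]
The datum $u(0)$ is orthogonal to all functions of $x'$. Hence $(u(0),\phi_1)=c_*\Lambda$, and $(u(0),\phi_j)=0$ for $j\geq2$. Integrating $\frac{d}{dt}(u,\phi_j)=(w,\Delta\phi_j)$, we obtain
\[
(u(t),\phi_j)=(G_{j-1}-2G_j+G_{j+1})(t)+\int_0^t\bigl\{(\nabla u,\nabla\Delta\phi_j)+(F'(u)-u_+^2,\Delta\phi_j)\bigr\}\,ds.
\]
By \eqref{E:Asym}, \eqref{E:phi}, \eqref{E:Apr}, and $G_{j+1}\geq0$, it follows for $t\leq1$ that
\begin{equation}\label{E:Three}
2G_j(t)\geq G_{j-1}(t)-c\rho_{j+1}^{4/3}\|u_+(t)\|_3\log K-c\Lambda t^{1/2}\rho_{j-1}^{-2}.
\end{equation}

For $1\leq j<n$ put $\tau_j:=\rho_{j-1}^4K^{-2}$. By \eqref{E:Apr}, there is $t_j\in(\tau_j/2,\tau_j)$ with $\|u_+(t_j)\|_3^3\leq c\Lambda^2/\tau_j$. For small $\eps$ we have $t_0:=0<t_1<\dots<t_{n-1}<T$. Since $\rho_{j+1}^4/\tau_j=K^{10}$, the two error terms in \eqref{E:Three} at $t=t_j$ add up to at most
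\[
c\Lambda^{2/3}K^{10/3}\log K+c\Lambda/K\leq c\Lambda/K.
\]
Thus $2G_j(t_j)\geq G_{j-1}(t_{j-1})-c\Lambda/K$. As $n$ is fixed and $K\to\infty$, induction gives $G_{n-1}(t_{n-1})\geq2^{-n}c_*\Lambda$ for small $\eps$. Finally $\eta_{n-1}\leq cK^2$, and therefore
\[
\int_0^T\|u_+\|^2\,dt\geq c^{-1}2^{-n}K^{13}\to\infty.\qedhere
\]
\end{proof}

\subsection{Localization and conclusion}
Let $\zeta$ be a smooth function of $x'$ with $0\leq\zeta\leq1$, $\zeta=0$ for $|x'|\leq1/2$, and $\zeta=1$ for $|x'|\geq1$. We extend it by $1$ to the rest of $\Omega_\eps$, so that $\partial_{\nu_\eps}\zeta=0$.

\begin{lemma}\label{L:Local}
If $u=u_b$ satisfies \eqref{E:One}, then $\sup_{t\leq T}\|\zeta^8u(t)\|\leq c$ for small $\eps$, with $c$ independent of $\eps$, $\alpha$, and $T\in(0,1]$.
\end{lemma}

\begin{proof}
Put $U:=\zeta^8u$. Then $U(0)=0$ for $\eps<1/2$. Since $u$ has mean zero, $\|u\|_1=2\|u_+\|_1$, and \eqref{E:One} gives
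\begin{equation}\label{E:L1}
\int_0^T\|u\|_1^2\,dt\leq c.
\end{equation}
Let $H(z):=zF'(z)-F(z)$. Then $H'(z)=zF''(z)$ and $|H(z)|\leq c(1+z^2+z_+^3)$. We test \eqref{E:WF} with $\zeta^{16}u$ and integrate by parts to get
\[
\frac12\frac{d}{dt}\|U\|^2+(\Delta u,\Delta(\zeta^{16}u))+(F''(u),\zeta^{16}|\nabla u|^2)=(H(u),\Delta\zeta^{16}).
\]
The product rule, another integration by parts, and \eqref{E:Ell} give
\begin{gather*}
(\Delta u,\Delta(\zeta^{16}u))\geq\tfrac12\|\zeta^8\Delta u\|^2-c\|\zeta^7\nabla u\|^2-c\|\zeta^6u\|^2,\\
\|\zeta^7\nabla u\|^2=-(\zeta^{14}u,\Delta u)+\tfrac12(u^2,\Delta\zeta^{14})\leq\|\zeta^8\Delta u\|\|\zeta^6u\|+c\|\zeta^6u\|^2,\\
\|U\|_{H_\eps^2}\leq c(\|\zeta^8\Delta u\|+\|\zeta^7\nabla u\|+\|\zeta^6u\|).
\end{gather*}
Since $F''\geq-\lambda$ and $|\Delta\zeta^{16}|\leq c\zeta^{14}$, we conclude that
\begin{equation}\label{E:Loc}
\frac{d}{dt}\|U\|^2+c^{-1}\|U\|_{H_\eps^2}^2\leq c\bigl\{1+\|\zeta^6u\|^2+(\zeta^{14},u_+^3)\bigr\}.
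\end{equation}

Let $Y^2:=\sup_{t\leq T}\|U\|^2+\int_0^T\|U\|_{H_\eps^2}^2\,dt$, which is finite. We have $\|\zeta^6u\|^2\leq\|U\|_\infty\|u\|_1$. So \eqref{E:Sob} and \eqref{E:L1} give $\int_0^T\|\zeta^6u\|^2\,dt\leq cY$. Next, \eqref{E:Sob} with $p=14/3$ and $\sigma=3/7$ gives $\int_0^T\|U\|_{14/3}^{14/3}\,dt\leq cY^{14/3}$. Since $\zeta^{14}u_+^3\leq|U|^{7/4}u_+^{5/4}$, H\"older's inequality yields
\[
\int_0^T(\zeta^{14},u_+^3)\,dt\leq\Bigl(\int_0^T\|U\|_{14/3}^{14/3}\,dt\Bigr)^{3/8}\Bigl(\int_0^T\|u_+\|^2\,dt\Bigr)^{5/8}\leq cY^{7/4}.
\]
Integrating \eqref{E:Loc}, we find that $Y^2\leq c(1+Y+Y^{7/4})$. Hence $Y\leq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Fail}]
Let $\varphi=\varphi(x')$ be smooth, compactly supported in $\{|x'|<2\}$, and equal to $|x'|^2/4$ for $|x'|\leq1$. We regard it as a function on both $\Gamma$ and $\Omega_\eps$. Then $|\Delta\varphi-1|\leq c\zeta^{16}$ in $\Omega_\eps$. Let $u=u_b$ be given by Lemma \ref{L:Cascade}. Since $(u(0),\varphi)=0$, we see by \eqref{E:Asym}, \eqref{E:One}, \eqref{E:L1}, and Lemma \ref{L:Local} that
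\begin{align*}
(\M u(T),\varphi)_g&=\int_0^T\bigl\{(F'(u),\Delta\varphi)-(u,\Delta^2\varphi)\bigr\}\,dt\\
&\geq\int_0^T\bigl\{\|u_+\|^2-c\|\zeta^8u\|^2-c(1+\|u\|_1)\bigr\}\,dt\geq1-cT^{1/2}.
\end{align*}
The constant does not depend on $T$, $\eps$, or $\alpha$, so we may fix $T$ with $cT^{1/2}\leq1/2$.

Finally, suppose that \eqref{E:Conv} holds for some $\tau<T$. The function $t\mapsto(\M u(t),\varphi)_g$ has derivative $(\M w,A_g\varphi)_g$. It therefore tends to zero weakly in $H^1(\tau,T)$, and hence at $t=T$. This contradicts the lower bound just proved.
\end{proof}

\end{document}
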